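# The sharp exponent in the Ionescu–Wainger theorem for canonical fractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ionescu–Wainger multiplier theorem for fractions with denominator at most $N$ is known to lose a factor between $N^{c/\log\log N}$ (for infinitely many $N$) and $N^{C/\log\log N}$. We determine the constant in the exponent for every $1<p<\infty$, for arcs of sufficiently small polynomial width. Under the original width hypothesis we obtain an explicit constant that is within $0.002$ of optimal at $p=4$, and within $o(1)$ of optimal for large even $p$. The results hold for operator-valued multipliers and arbitrary arithmetic weights. The proof replaces superorthogonality by a Schur multiplier estimate.

## 1. Introduction

### Notation

Put
$$K=\frac{\log N}{\log\log N},\qquad\text{so that}\qquad N^{c/\log\log N}=e^{cK}.$$
Let $q(\theta)$ be the denominator (the order) of $\theta\in(\mathbb Q/\mathbb Z)^d$, and write $e_\theta(y)=e^{2\pi i\theta\cdot y}$. The canonical fractions are $\mathcal R_N=\{\theta:q(\theta)\le N\}$. With $Q=\operatorname{lcm}(1,\dots,N)$, set
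$$Y=(\mathbb Z/Q\mathbb Z)^d,\qquad \Gamma=(Q^{-1}\mathbb Z/\mathbb Z)^d\supset\mathcal R_N,\qquad I_\varepsilon=[-\varepsilon/2,\varepsilon/2]^d .$$
The group $Y$ carries the uniform probability measure, and $\Gamma$ is its dual.

A *symbol* is a bounded measurable $m:\mathbb R^d\to L(H_1,H_2)$, where $H_1,H_2$ are separable Hilbert spaces. Let $\|m\|_{M_p}$ be its multiplier norm from $L^p(\mathbb R^d;H_1)$ to $L^p(\mathbb R^d;H_2)$. For $G:\Gamma\to\mathbb C$, let $\|G\|_{M_p(Y)}$ be its multiplier norm on $L^p(Y)$. For $m$ supported in $I_\varepsilon$, let $T_N[G,m]$ be the operator on $\mathbb Z^d$ with multiplier
$$\sum_{\theta\in\mathcal R_N}G(\theta)\,m(\xi-\theta).$$
For an operator, $\|\cdot\|_p$ denotes its norm between the relevant $L^p$ spaces.

### Previous results

Ionescu and Wainger [IW] proved their theorem for a specially constructed set of fractions. For such sets, Tao [T] removed the logarithmic losses and proved an adelic version.

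For canonical fractions, Kosz, Mirek, Peluse, Wan and Wright [KMPWW] obtained the loss $e^{O(K\log\log\log N)}$. The best known upper bound is due to Kosz, Mirek, Słomian and Zhang [KMSZ]. If $\varepsilon\le(4rN^{2r})^{-1}$, then
$$\|T_N[G,m]\|_{2r}\lesssim_{d,r} e^{\mathbf C_{\rm IW}(r)K}\,U_G\|G\|_{\ell^\infty(\mathcal R_N)}\|m\|_{M_{2r}},\tag{1}$$
with an unspecified constant $\mathbf C_{\rm IW}(r)$. Other exponents are treated there by duality and interpolation, still in terms of $\|m\|_{M_{2r}}$.

The weight in (1) must satisfy two conditions:

- (A) it factorizes over coprime denominators, and $G(0)=1$;
- (B) its kernel on every $(\mathbb Z/q\mathbb Z)^d$ has $L^1$ norm at most $U_G$.

Condition (B) implies $\|G\|_{M_p(Y)}\le U_G$ for all $p$.

The best known lower bound is due to Słomian [S]. For $p\ne2$, $d=1$, a rescaled smooth symbol with $m(0)=1$, and $\varepsilon\le N^{-2}$, he proved $\|T_N[1,m]\|_p\gtrsim e^{cK}$ for infinitely many $N$. His constant $c>0$ comes from the norm of $f\mapsto f-\mathbb Ef$, so it is at most $\log2$.

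### New results

For $p\ge2$, let $R_p$ be the largest $R\geq 0$ such that
$$(1+Rt)^p-pRt\le (t-1)^p+pt\qquad\text{for all }t\ge2.\tag{2}$$
For $1<p<2$ put $R_p=R_{p'}$. Define
$$c_p=\log(1/R_p).$$
We shall see that $c_2=0$, that $0<c_p<\infty$ for $p\neq2$, and that
$$c_4=\operatorname{arccosh}\frac{1+\sqrt3}2=0.8314\ldots,\qquad c_p=\log\frac{2p}{\log p}+o(1)\quad(p\to\infty).\tag{3}$$

**Theorem 1 (the sharp exponent).** Let $1<p<\infty$ and $\delta>0$. There are $A=A(p,\delta)$ and $N_0=N_0(d,p,\delta)$ with the following property. If $N\ge N_0$ and $\varepsilon\le N^{-A}$, then for every symbol $m$ supported in $I_\varepsilon$ and every $G:\Gamma\to\mathbb C$,
$$\|T_N[G,m]\|_p\le N^{(c_p+\delta)/\log\log N}\,\|G\|_{M_p(Y)}\|m\|_{M_p},$$
$$\|T_N[1,m]\|_p\ge N^{(c_p-\delta)/\log\log N}\,\|m\|_{M_p}.$$

Besides identifying the constant, this removes (A), weakens (B), and uses the norm of $m$ at the exponent $p$ itself. The lower bound holds for every symbol and every large $N$.

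The next theorem keeps exactly the width hypothesis of (1). Put $b_2=\frac14\log28=0.8330\ldots$. For $r\ge3$ put $b_r=\log(1/\tau_r)$, where $\tau_re^{4r\tau_r}=4$.

**Theorem 2 (the original width).** Let $r\ge2$ be an integer, $\varepsilon\le(4rN^{2r})^{-1}$, and $p\in\{2r,(2r)'\}$. For every symbol $m$ supported in $I_\varepsilon$ and every $G:\Gamma\to\mathbb C$,
$$\|T_N[G,m]\|_p\le N^{(b_r+o(1))/\log\log N}\,\|G\|_{M_p(Y)}\|m\|_{M_p}.$$
Here $o(1)\to0$ as $N\to\infty$, at a rate depending only on $d$ and $r$. For $(2r)'<p<2r$ the same bound holds with $2b_r$ in place of $b_r$.

Thus the infimum of the constants $\mathbf C_{\rm IW}(r)$ for which (1) holds lies in $[c_{2r},b_r]$. For $r=2$ it lies between $0.8314$ and $0.8331$, and we show that $b_r-c_{2r}\to0$ as $r\to\infty$. We do not decide whether this infimum equals $c_{2r}$.

Theorem 1 rests on a transference theorem with negligible loss. Let $\mathbb A=\mathbb R^d\times Y$.

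**Theorem 3 (transference).** Let $1<p<\infty$ and $\delta>0$. There are $A=A(p,\delta)$ and $N_0=N_0(d,p,\delta)$ such that the following holds for $N\ge N_0$ and $\varepsilon\le N^{-A}$. Let $(m_\theta)_{\theta\in\mathcal R_N}$ be symbols supported in $I_\varepsilon$. Let $T_{\mathbb Z}$ have multiplier $\sum_\theta m_\theta(\xi-\theta)$ on $\mathbb Z^d$, and let $T_{\mathbb A}$ have multiplier $1_{\mathcal R_N}(\theta)m_\theta(\xi)$ on $\mathbb A$. Then
$$e^{-\delta K}\|T_{\mathbb A}\|_p\le\|T_{\mathbb Z}\|_p\le e^{\delta K}\|T_{\mathbb A}\|_p .$$

### Method and credits

The main new tool is Proposition 6, a moment inequality for measures that are uniform only to small moduli. Applied to a sharp cutoff in the denominator, it gives Theorem 2. Applied to a smooth cutoff, it gives Theorem 3. It then remains to compute the norm of one projection on $Y$.

The adelic viewpoint, and the use of sampling to transfer multipliers, follow Tao [T]. The use of the operators $\mathbb E+z(I-\mathbb E)$ to bound Hoeffding projections goes back to Bourgain [B]; see also [Kw] and [OD, Chapter 10], which treats inequalities like Lemma 4(a) for real $z$. Products of two-valued test functions were used in [S]. Lemma 10 adapts the proof of Ostrowski's overconvergence theorem.

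We use two standard facts. First, a bounded operator between scalar $L^p$ spaces extends to Hilbert-valued functions with the same norm (Marcinkiewicz–Zygmund). Second, the logarithm of the norm of a multilinear map is convex in the reciprocals of the exponents (multilinear Riesz–Thorin). The letter $\ell$, when used as a number, denotes a prime.

## 2. The constant $R_p$

Let $p\ge2$ and $\Phi(x)=|1+x|^p-1-p\operatorname{Re}x$ for $x\in\mathbb C$. Condition (2) says that $\Phi(Rt)\le\Phi(-t)$ for $t\ge2$. Taylor's formula gives
$$\Phi(x)\le p(p-1)|x|^2\int_0^1(1-u)(1+u|x|)^{p-2}\,du=\Phi(|x|).\tag{4}$$
In particular $\Phi(s)/s^2$ is nondecreasing for $s>0$. Also
$$\Phi(x)=\psi(|1+x|)+\tfrac p2|x|^2,\qquad \psi(v)=v^p-1-\tfrac p2(v^2-1),\tag{5}$$
where $\psi\ge0$ on $[0,\infty)$ and $\psi$ is nondecreasing on $[1,\infty)$.

We have $\Phi(Rt)\le R^2\Phi(t)$ for $R\le1$, and $\Phi(t)/\Phi(-t)$ is bounded on $[2,\infty)$. Hence $R_p>0$. Clearly $R_2=1$. For $p>2$ we have $\Phi(2)>2p=\Phi(-2)$, so $R_p<1$.

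For $p=4$ and $R<1$, condition (2) reads
$$(1-R^4)t^2-4(1+R^3)t+6(1-R^2)\ge0 .$$
The vertex of this parabola lies in $t\ge2$, so the condition is $2(1+R^3)^2\le3(1-R^4)(1-R^2)$. This simplifies to $R+1/R\ge1+\sqrt3$, which gives the value of $c_4$ in (3).

**Lemma 4.** Let $p\ge2$.

(a) If $z\in\mathbb C$ and $|z|\le R_p$, then $\mathbb E+z(I-\mathbb E)$ is a contraction on $L^p$ of any probability space.

(b) If $R_p<R<1$, there are real functions $f,g$ on a two-point probability space, with $\|f\|_p=\|g\|_{p'}=1$, such that
$$a:=\mathbb Ef\,\mathbb Eg>0,\qquad b:=a-\mathbb E(fg)>0,\qquad a+Rb>1 .$$

*Proof.* (a) Let $t=|x|$. If $t\ge2$, then (5) gives $\Phi(x)\ge\Phi(-t)\ge\Phi(R_pt)$. If $t\le2$, then
$$\Phi(x)\ge \tfrac p2t^2=(t/2)^2\Phi(-2)\ge(t/2)^2\Phi(2R_p)\ge\Phi(R_pt).$$
Together with (4), this shows $\Phi(zx)\le\Phi(x)$ for all $x$. If $\mathbb EX=0$, then $\mathbb E|1+X|^p=1+\mathbb E\Phi(X)$, so $\|1+zX\|_p\le\|1+X\|_p$. By scaling, this covers all functions with nonzero mean. For functions with mean zero, use $|z|\le1$.

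(b) Choose $t$ with $\Phi(Rt)>\Phi(-t)$. Let $X=-t(1_E-\gamma)$, where $E$ has probability $\gamma$. Then
$$\mathbb E\Phi(-RX)-\mathbb E\Phi(X)=\gamma\big(\Phi(Rt)-\Phi(-t)\big)+O(\gamma^2),$$
which is positive for small $\gamma$. So $f=(1+X)/\|1+X\|_p$ satisfies $\|\mathbb Ef-R(f-\mathbb Ef)\|_p>1$. A norming function $g$ gives $a+Rb>1$. Since $|a|\le1$, we get $b>0$. Since $b\le a+1$, we get $(1+R)a>1-R>0$. ∎

## 3. A moment inequality

Fix a finite family $(\Gamma_\alpha)_{\alpha\in\mathcal I}$ of subgroups of $\Gamma$. Two different families will be used later. For $\mathbf z=(z_\alpha)\in\mathbb C^{\mathcal I}$ put
$$w(\theta)=\#\{\alpha:\theta\notin\Gamma_\alpha\},\qquad \mathbf z^\theta=\prod_{\alpha:\,\theta\notin\Gamma_\alpha}z_\alpha .$$
Let $Z$ be a compact subset of the open unit disc $\mathbb D$. For $v:\Gamma\to\mathbb C$, let $\|v\|_Z\in[0,\infty]$ be the infimum of the total variations of complex measures $\nu$ on $Y\times Z^{\mathcal I}$ such that
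$$v(\theta)=\int e_\theta(y)\,\mathbf z^\theta\,d\nu(y,\mathbf z)\qquad\text{for all }\theta\in\Gamma.$$

For $z\in\mathbb D$ and $0\le u\le1$ define
$$\Psi(z,u)=|z|^2+\frac{|1-z|^2(1+|z|)^2\,u}{1-|z|^2u}.$$
Call a tuple $(Z_1,\dots,Z_r)$ of compact subsets of $\mathbb D$ *admissible* if there are $u_1,\dots,u_r\in(0,1]$ such that, with $u_0=0$,
$$\Psi(z,u_{j-1})\le u_j\qquad\text{for all }z\in Z_j,\ 1\le j\le r.$$
For $B\subset\Gamma$, $c\in\mathbb C^B$ and $u>0$, write
$$\|c\|_{(u)}^2=\sum_{\theta\in B}u^{-w(\theta)}|c(\theta)|^2 .$$

**Lemma 5.** Let $u,u'\in(0,1]$, and suppose $\Psi(z,u)\le u'$ for all $z\in Z$. Let $S$ be a $B\times B$ matrix with $\ell^2$ operator norm $\|S\|$, and put $S_v(\theta,\theta')=v(\theta-\theta')S(\theta,\theta')$. Then
$$\|S_vc\|_{(u')}\le\|v\|_Z\,\|S\|\,\|c\|_{(u)} .$$

*Proof.* The factor $e_{\theta-\theta'}(y)$ conjugates $S$ by a diagonal unitary matrix. By the triangle inequality it therefore suffices to prove the bound with constant $1$ for $v(\theta)=\mathbf z^\theta$, where $\mathbf z\in Z^{\mathcal I}$.

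Fix $\alpha$. Write $z=z_\alpha$ and $\kappa=|1-z|(1+|z|)$, and define $\lambda>0$ by $|z|^2+\lambda^{-2}\kappa=1/u$. Then $|z|^2+\lambda^2\kappa=\Psi(z,u)\le u'$.

We define vectors in $\mathbb C\oplus\mathbb C\oplus\mathbb C^{\Gamma/\Gamma_\alpha}$. For $\theta\in\Gamma_\alpha$ let $a_\alpha^\pm(\theta)=(1,0,0)$. For $\theta\notin\Gamma_\alpha$ let
$$a_\alpha^\pm(\theta)=\Big(z,\ \lambda^{\pm1}\sqrt{z(1-z)},\ \lambda^{\pm1}\sqrt{1-z}\;\delta_{\theta+\Gamma_\alpha}\Big),$$
with fixed choices of the square roots. The bilinear dot product $a_\alpha^+(\theta)\cdot a_\alpha^-(\theta')$ equals:

- $1$, if both points lie in $\Gamma_\alpha$;
- $z$, if exactly one does;
- $z^2+z(1-z)=z$, if neither does and their cosets differ;
- $z+(1-z)=1$, if neither does and their cosets agree.

So it equals $1$ if $\theta-\theta'\in\Gamma_\alpha$, and $z$ otherwise. The tensor products $a^\pm(\theta)=\bigotimes_\alpha a_\alpha^\pm(\theta)$ therefore satisfy
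$$a^+(\theta)\cdot a^-(\theta')=\mathbf z^{\theta-\theta'},\qquad |a^+(\theta)|^2\le (u')^{w(\theta)},\qquad |a^-(\theta')|^2=u^{-w(\theta')}.$$
Expand the dot product in coordinates, apply the bound for $S$ in each coordinate, and use Cauchy–Schwarz. For every $h\in\mathbb C^B$ this gives
$$\Big|\sum_{\theta,\theta'}h(\theta)S_v(\theta,\theta')c(\theta')\Big|\le\|S\|\Big(\sum_\theta (u')^{w(\theta)}|h(\theta)|^2\Big)^{1/2}\|c\|_{(u)} .$$
The lemma follows by duality. ∎

**Proposition 6.** Let $(Z_1,\dots,Z_r)$ be admissible. Let $v:\Gamma\to\mathbb C$ be supported in $\{q(\theta)\le M\}$, and put
$$\Lambda=\prod_{j=1}^r\|v\|_{Z_j}^{1/r}.$$
Let $\mu$ be a probability measure on $\mathbb Z^d$ such that $\int e_\theta\,d\mu=0$ whenever $\theta\in\Gamma$ and $1<q(\theta)\le M^{2r}$. Define
$$\tilde f(\theta)=\int f\,\overline{e_\theta}\,d\mu,\qquad Jf=\sum_{\theta\in\Gamma}v(\theta)\tilde f(\theta)e_\theta .$$
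Then $\|Jf\|_{L^{2r}(Y)}\le\Lambda\|f\|_{L^{2r}(\mu)}$. In particular, $\|v\|_{M_{2r}(Y)}\le\Lambda$.

*Proof.* Let $B=\{\theta\in\Gamma:q(\theta)\le M^r\}$. The characters $e_\theta$, $\theta\in B$, are orthonormal in $L^2(\mu)$. Take bounded functions $f_1,\dots,f_r$. The matrix
$$S_j=\big(\tilde f_j(\theta-\theta')\big)_{\theta,\theta'\in B}$$
is a compression of multiplication by $f_j$ on $L^2(\mu)$. Hence $\|S_j\|\le\|f_j\|_{L^\infty(\mu)}$.

Let $g_j$ be the sequence of Fourier coefficients of the product $Jf_1\cdots Jf_j$. It is supported in $B$, and $g_j=(S_j)_v\,g_{j-1}$ for $j\ge2$.

On $Z_1$ we have $|z|^2\le u_1$, so $|v(\theta)|\le\|v\|_{Z_1}u_1^{w(\theta)/2}$. Bessel's inequality then gives
$$\|g_1\|_{(u_1)}\le\|v\|_{Z_1}\|f_1\|_{L^2(\mu)}.$$
Apply Lemma 5 for $j=2,\dots,r$. Since $u_r\le1$, we obtain
$$\|Jf_1\cdots Jf_r\|_{L^2(Y)}\le\|g_r\|_{(u_r)}\le\Lambda^r\|f_1\|_{L^2(\mu)}\prod_{j\ge2}\|f_j\|_{L^\infty(\mu)}.$$
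The left side is symmetric in the $f_j$, so the $L^2$ norm may be placed on any one of them. Interpolating these $r$ estimates with equal weights gives
$$\|Jf_1\cdots Jf_r\|_{L^2(Y)}\le\Lambda^r\prod_j\|f_j\|_{L^{2r}(\mu)}.$$
Now take all $f_j=f$. For the last assertion, take $\mu$ uniform on $\{1,\dots,Q\}^d$. ∎

## 4. Passing between $\mathbb Z^d$ and $\mathbb A$

In this section $v,M,r,\Lambda$ are as in Proposition 6, and
$$\varepsilon\le(4rM^{2r})^{-1}.\tag{6}$$

**Lemma 7.** Let $H$ be a Hilbert space. If $F\in L^2\cap L^{2r}(\mathbb A;H)$ has Fourier support in $I_{2\varepsilon}\times\{q(\theta)\le M\}$, then its continuous representative satisfies
$$\sum_{n\in\mathbb Z^d}\|F(n,n\bmod Q)\|_H^{2r}=\|F\|_{L^{2r}(\mathbb A;H)}^{2r}.$$

*Proof.* Expanding $\langle F,F\rangle^r$ gives
$$\|F(x,y)\|_H^{2r}=\sum_{q(\theta)\le M^{2r}}h_\theta(x)e_\theta(y),$$
where $h_\theta\in L^1(\mathbb R^d)$ has Fourier support in $[-2r\varepsilon,2r\varepsilon]^d$. Each nonzero $\theta$ in the sum has $\ell^\infty$ distance at least $M^{-2r}>2r\varepsilon$ from $\mathbb Z^d$. By Poisson summation, $\sum_nh_\theta(n)e_\theta(n)$ vanishes for $\theta\ne0$ and equals $\int h_0$ for $\theta=0$. ∎

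Fix a real even smooth function $\phi$ that equals $1$ on $I_1$ and is supported in $I_2$. Put $k_\varepsilon(x)=\varepsilon^d\check\phi(\varepsilon x)$, and define
$$Wf(x,y)=\sum_{\theta\in\Gamma}v(\theta)e_\theta(y)\sum_{n\in\mathbb Z^d}f(n)\overline{e_\theta(n)}\,k_\varepsilon(x-n).$$
On the Fourier side,
$$\widehat{Wf}(\xi,\theta)=v(\theta)\phi(\xi/\varepsilon)\hat f(\theta+\xi).\tag{7}$$

**Proposition 8.** For $(2r)'\le p\le2r$, both $W:\ell^p(\mathbb Z^d)\to L^p(\mathbb A)$ and $W^*:L^p(\mathbb A)\to\ell^p(\mathbb Z^d)$ have norm at most $C_d\Lambda$. The same holds for Hilbert-valued functions.

*Proof.* By duality, interpolation and the Marcinkiewicz–Zygmund theorem, it suffices to bound both operators on scalar functions at $p=2r$.

Choose a Schwartz function $\chi\ge1_{[0,1]^d}$ with Fourier support in $[-1,1]^d$, and set
$$h=\sum_{l\in\mathbb Z^d}\Big(\sup_{l+[0,1]^d}|\check\phi|\Big)\chi(\cdot-l),\qquad C_d=\int h .$$
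Then $h\ge|\check\phi|$, and $h$ is a Schwartz function with Fourier support in $[-1,1]^d$. For $x\in\mathbb R^d$ let
$$\mu_x(n)=C_d^{-1}\varepsilon^dh(\varepsilon(x-n)).$$
By Poisson summation and (6), $\mu_x$ is a probability measure satisfying the hypothesis of Proposition 6.

We can write $f(n)k_\varepsilon(x-n)=f_x(n)\mu_x(n)$ with $|f_x|\le C_d|f|$. Proposition 6, applied to $f_x$ and $\mu_x$, gives
$$\|Wf(x,\cdot)\|_{L^{2r}(Y)}^{2r}\le(C_d\Lambda)^{2r}\sum_n|f(n)|^{2r}\mu_x(n).$$
Since $\int\mu_x(n)\,dx=1$, integration in $x$ proves the bound for $W$.

Next, $W^*F(n)=F'(n,n\bmod Q)$, where $F'$ is obtained from $F$ by the multiplier $\overline{v(\theta)}\phi(\xi/\varepsilon)$. Conjugation and reflection show that $\bar v$ and $v$ have the same multiplier norm. By Lemma 7 and Proposition 6,
$$\|W^*F\|_{2r}=\|F'\|_{2r}\le\|k_\varepsilon\|_1\|v\|_{M_{2r}(Y)}\|F\|_{2r}\le C_d\Lambda\|F\|_{2r}.\qquad∎$$

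Let $T_{\mathbb A}[G,m]$ be the operator on $\mathbb A$ with multiplier $G(\theta)m(\xi)$. Then
$$\|T_{\mathbb A}[G,m]\|_p=\|G\|_{M_p(Y)}\|m\|_{M_p}.\tag{8}$$
The upper bound follows by applying the two factors in turn, using Fubini and Marcinkiewicz–Zygmund. The lower bound follows by testing on product functions.

## 5. The sharp cutoff and the proof of Theorem 2

Let $q_\ell(\theta)$ be the largest power of the prime $\ell$ dividing $q(\theta)$. Every set $\{\theta\in\Gamma:q_\ell(\theta)\le x\}$ with $x\ge1$ is a subgroup.

Put $X_0=\log N/(\log\log N)^3$ and $D_t=\{|z|\le t\}$. In this section we use the family
$$\Gamma_{\ell,j}=\{\theta\in\Gamma:q_\ell(\theta)\le\ell^{j-1}\},\qquad \ell>X_0,\quad j\ge1,\quad\ell^j\le N.\tag{9}$$

**Lemma 9.** For fixed $0<t<1$, we have $\|1_{\mathcal R_N}\|_{D_t}\le t^{-K}e^{o(K)}$.

*Proof.* Let $\sigma=\log(1/t)/\log X_0$ and $\operatorname{Re}s=\sigma$. The numbers $z_{\ell,j}=\ell^{-s}$ lie in $D_t$, and
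$$\mathbf z^\theta=\prod_{\ell>X_0}q_\ell(\theta)^{-s}.$$

For $\ell\le X_0$, put $J=\lfloor\log_\ell N\rfloor$. On $\Gamma$ we have
$$q_\ell(\theta)^{-s}=\ell^{-Js}+\sum_{j=0}^{J-1}\big(\ell^{-js}-\ell^{-(j+1)s}\big)1_{\{q_\ell(\theta)\le\ell^j\}} .$$
The indicator of a subgroup is the average of $e_\theta(y)$ over its annihilator. So this factor is the Fourier transform of a measure on $Y$ of total variation at most $2\log_2N+1$. Multiplying over the primes gives, uniformly on the line $\operatorname{Re}s=\sigma$,
$$\|q(\cdot)^{-s}\|_{D_t}\le(2\log_2N+1)^{X_0}=e^{o(K)}.$$

Let $\lambda=\log(1+1/N)$. Recall that $\frac1{2\pi i}\int_{\operatorname{Re}s=\sigma}x^ss^{-2}\,ds=\max(\log x,0)$. Hence, for every integer $q\ge1$,
$$1_{\{q\le N\}}=\frac1{2\pi i}\int_{\operatorname{Re}s=\sigma}\frac{(N+1)^s-N^s}{\lambda s^2}\,q^{-s}\,ds .$$
Since $|(N+1)^s-N^s|\le(N+1)^\sigma\min(2,\lambda|s|)$, the measure in this formula has total variation
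$$O_t(N^\sigma\log N)=t^{-K}e^{o(K)}.$$
Integrating the representations of $q(\cdot)^{-s}$ proves the lemma. ∎

*Proof of Theorem 2.* For $|z|\le t$ we have $\Psi(z,u)\le\Psi(-t,u)$. We first find admissible discs $(D_{t_1},\dots,D_{t_r})$ with $(t_1\cdots t_r)^{-1/r}=e^{b_r}$.

For $r=2$, take $t_1=7^{-1/2}$, $t_2=1/2$, $u_1=1/7$ and $u_2=1$. These work because $\Psi(-\frac12,\frac17)=\frac14+\frac34=1$.

For $r\ge3$, take every $t_j=t=\tau_r$, and note that $t<1/2$. On $[0,1/2]$ we have $(1+t)^3/(1-t)\le e^{4t}$, by comparing logarithmic derivatives. Thus $\Psi(-t,u)\le t^2+e^{4t}u$ for $0\le u\le1$, and we may take
$$u_j=t^2\,\frac{e^{4tj}-1}{e^{4t}-1}\le\frac{te^{4rt}}4=1 .$$

Now apply Section 4 with $v=1_{\mathcal R_N}$ and $M=N$. Lemma 9 gives $\Lambda\le e^{(b_r+o(1))K}$. By (7),
$$T_N[G,m]f(n)=F(n,n\bmod Q),\qquad\text{where } F=T_{\mathbb A}[G,m]\,Wf .$$
Lemma 7, identity (8) and Proposition 8 yield
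$$\|T_N[G,m]\|_{2r}\le C_d\Lambda\,\|G\|_{M_{2r}(Y)}\|m\|_{M_{2r}}.$$
The case $p=(2r)'$ follows by applying this to the adjoint $T_N[\bar G,m^*]$. For intermediate $p$, use $T_N[G,m]=W^*T_{\mathbb A}[G,m]W$ and Proposition 8. ∎

## 6. A smooth cutoff and the proof of Theorem 3

The loss in Theorem 2 comes from the small radius of admissible discs. Thin neighbourhoods of $[0,\rho]$, however, are admissible for every $\rho<1$. This lets us build a cutoff of negligible cost.

**Lemma 10.** Let $r\ge1$ and $\delta>0$. There are a compact set $Z\subset\mathbb D$ and an integer $D\ge1$ with the following properties. The $r$-tuple $(Z,\dots,Z)$ is admissible. For each integer $k\ge1$ there is a complex measure $\nu$ on $Z$ with $\|\nu\|\le2e^{\delta k}$ and
$$\int z^j\,d\nu=1\quad(0\le j\le k),\qquad\int z^j\,d\nu=0\quad(j>Dk).$$

*Proof.* By Chebyshev's extremal inequality, every polynomial $g$ of degree at most $k$ satisfies
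$$|g(1)|\le\big(x+\sqrt{x^2-1}\big)^k\max_{[0,\rho]}|g|,\qquad x=2/\rho-1 .$$
Choose $\rho\in(0,1)$ so that $x+\sqrt{x^2-1}\le e^\delta$.

For real $z\in[0,\rho]$,
$$1-\Psi(z,u)=\frac{(1-z^2)(1-u)}{1-z^2u}\ge(1-\rho^2)(1-u).$$
So the numbers $u_j=1-\big((1-\rho^2)/2\big)^j$ satisfy $\Psi(z,u_{j-1})<u_j$ on $[0,\rho]$. Let $\Omega$ be the open $t$-neighbourhood of $[0,\rho]$ in $\mathbb C$, and let $Z=\overline\Omega$. By continuity, for small $t\le1/2$ we have $Z\subset\mathbb D$ and $(Z,\dots,Z)$ is admissible.

Let $\varphi:\Omega\to\mathbb D$ be a Riemann map with $\varphi(0)=0$. Choose $D$ so that $|\varphi|^D\le t/3$ on $[0,\rho]$.

Consider polynomials $g+h$, where $\deg g\le k$ and $h$ is divisible by $z^{Dk+1}$. Suppose $|g+h|\le1$ on $Z$. Cauchy's estimates on $|z|=t$ bound the $j$-th coefficient of $g$ by $t^{-j}$. Hence $|g|\le2t^{-k}$ on $\mathbb D$, and so $|h|\le3t^{-k}$ on $\Omega$. The Schwarz lemma gives
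$$|h|\le3t^{-k}|\varphi|^{Dk}\le1\qquad\text{on }[0,\rho].$$
Therefore $|g|\le2$ on $[0,\rho]$, and $|g(1)|\le2e^{\delta k}$.

Thus $g+h\mapsto g(1)$ is a linear functional of norm at most $2e^{\delta k}$ on a subspace of $C(Z)$. The Hahn–Banach and Riesz representation theorems provide $\nu$. ∎

*Proof of Theorem 3.* Choose $r$ with $(2r)'\le p\le2r$, and take $Z$ and $D$ from Lemma 10. Put $L=\log N$ and use the family
$$\Gamma_{\ell,i}=\{\theta\in\Gamma:q_\ell(\theta)\le L^i\},\qquad\ell\le N,\quad i\ge0,\quad L^i<N .$$
For this family $w(\theta)=\sum_\ell\lceil\log q_\ell(\theta)/\log L\rceil$. If $\omega(q)$ denotes the number of distinct prime factors of $q$, then
$$\frac{\log q(\theta)}{\log L}\le w(\theta)\le\frac{\log q(\theta)}{\log L}+\omega(q(\theta)).$$
For large $N$ and $q\le N$ we have $\omega(q)\le2K$, because $\omega(q)!\le q$. So $w\le3K$ on $\mathcal R_N$.

Take $k=\lceil3K\rceil\le4K$, let $\nu$ be given by Lemma 10, and put
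$$v(\theta)=\int z^{w(\theta)}\,d\nu(z).$$
Then $v=1$ on $\mathcal R_N$, and $\|v\|_Z\le2e^{4\delta K}$. If $v(\theta)\ne0$, then $q(\theta)\le L^{Dk}\le N^{4D}$.

Set $M=N^{4D}$ and $A=8rD+1$. Condition (6) holds when $\varepsilon\le N^{-A}$ and $N\ge4r$. The cubes $\theta+I_{2\varepsilon}$ with $q(\theta)\le M$ are then disjoint in $\mathbb T^d$. Also $v(\theta)\phi(\xi/\varepsilon)=1$ for $\xi\in I_\varepsilon$ and $\theta\in\mathcal R_N$. Hence (7) gives
$$T_{\mathbb Z}=W^*T_{\mathbb A}W,\qquad T_{\mathbb A}=WT_{\mathbb Z}W^* .$$
By Proposition 8, each of $\|T_{\mathbb Z}\|_p$ and $\|T_{\mathbb A}\|_p$ is at most $4C_d^2e^{8\delta K}$ times the other. This factor is at most $e^{9\delta K}$ for large $N$. Replacing $\delta$ by $\delta/9$ finishes the proof. ∎

## 7. The arithmetic projection and the proof of Theorem 1

Let $\Pi_N$ be the operator on $Y$ with multiplier $1_{\mathcal R_N}$.

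**Proposition 11.** For $1<p<\infty$, we have $\|\Pi_N\|_p=e^{(c_p+o(1))K}$ as $N\to\infty$.

*Proof.* The case $p=2$ is trivial, and $\Pi_N$ is self-adjoint. So assume $p>2$.

**Upper bound.** Use the family (9). The multiplier $1_{\Gamma_\alpha}$ defines the operator $E_\alpha$ that averages over cosets of the annihilator of $\Gamma_\alpha$. The multiplier $\mathbf z^\theta$ therefore defines the operator
$$\prod_\alpha\big(E_\alpha+z_\alpha(I-E_\alpha)\big).$$
If all $|z_\alpha|\le R_p$, each factor is a contraction on $L^p(Y)$, by Lemma 4(a) applied on each coset. Lemma 9 now gives
$$\|\Pi_N\|_p\le\|1_{\mathcal R_N}\|_{D_{R_p}}\le e^{(c_p+o(1))K}.$$

**Lower bound.** Fix $R\in(R_p,1)$ and $\eta\in(0,1/4)$. Take $f,g,a,b$ from Lemma 4(b), and put
$$\vartheta=\frac{Rb}{a+Rb}\in(0,1),\qquad n=\Big\lfloor\frac{(1-2\eta)K}\vartheta\Big\rfloor,\qquad X=\log N\,\log\log N .$$
For large $N$, the prime number theorem provides $n$ distinct primes in $[X,2X]$. Let $P$ be their product.

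*Step 1: test functions.* For each $\ell\mid P$, split $(\mathbb Z/\ell\mathbb Z)^d$ into two sets whose densities are within $O(1/\ell)$ of the two masses in Lemma 4(b). Transplant $f$ and $g$ to this partition and renormalize. We get functions with $\|f_\ell\|_p=\|g_\ell\|_{p'}=1$ and, uniformly in $\ell$,
$$a_\ell:=\mathbb Ef_\ell\,\mathbb Eg_\ell=a+o(1),\qquad b_\ell:=a_\ell-\mathbb E(f_\ell g_\ell)=b+o(1).$$
By the Chinese remainder theorem, $\mathbf f=\prod f_\ell$ and $\mathbf g=\prod g_\ell$ have norm $1$ in $L^p(Y)$ and $L^{p'}(Y)$ respectively. For $q\mid P$, the frequencies of $\mathbf f$ with denominator exactly $q$ contribute
$$u(q)=\prod_{\ell\mid P/q}a_\ell\prod_{\ell\mid q}(-b_\ell)$$
to $\mathbb E(\mathbf f\mathbf g)$. Put $U(x)=\sum_{q\mid P,\ q\le x}u(q)$.

Let $h\le N$ be coprime to $P$, and let $\beta=(1/h,0,\dots,0)\in\Gamma$. Then $q(\theta+\beta)=h\,q(\theta)$ whenever $q(\theta)\mid P$. Therefore
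$$|U(N/h)|=\big|\mathbb E\big[\Pi_N(\mathbf fe_\beta)\,\mathbf g\,\overline{e_\beta}\big]\big|\le\|\Pi_N\|_p.\tag{10}$$

*Step 2: a large Dirichlet polynomial.* Let
$$s=\frac{\log(1/R)+i\pi}{\log X},\qquad \sigma=\operatorname{Re}s,\qquad V=(a+Rb)^n.$$
Then $\ell^{-s}=-R+o(1)$ uniformly for $\ell\mid P$. Consequently
$$\Big|\sum_{q\mid P}u(q)q^{-s}\Big|=\prod_{\ell\mid P}|a_\ell-b_\ell\ell^{-s}|=Ve^{o(n)},\tag{11}$$
and, uniformly for $q\mid P$,
$$|u(q)q^{-s}|\le Ve^{o(n)}\,\vartheta^{\omega(q)}(1-\vartheta)^{n-\omega(q)}.\tag{12}$$

*Step 3: truncation and discretization.* Let $h_0<\dots<h_J$ be the integers in $[N^\eta,N^{3\eta}]$ that are coprime to $P$, and put $x_j=N/h_j$. Every prime factor of $P$ exceeds $n+1$, so any $n+1$ consecutive integers include one coprime to $P$. Thus
$$x_0\sim N^{1-\eta},\qquad x_J\sim N^{1-3\eta},\qquad x_j/x_{j+1}=1+O(nN^{-\eta}).$$

For $q\mid P$ we have $\log q=(1+o(1))\,\omega(q)\log\log N$. So for large $N$, the condition $q\notin(x_J,x_0]$ forces $|\omega(q)-\vartheta n|\ge\eta K/2$. By (12) and the Chernoff bound for the binomial distribution, these $q$ contribute at most $Ve^{-cn}$ to the sum in (11), where $c>0$ is independent of $N$.

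For $q\in(x_{j+1},x_j]$, replace $q^{-s}$ by $x_j^{-s}$. By (12), the total error is $O(nN^{-\eta})Ve^{o(n)}$. This is at most $Ve^{-n}$ for large $N$, because $n=o(\log N)$.

Both errors are negligible in (11), and $V$ grows exponentially in $n$. So for large $N$, summation by parts and (10) give
$$\begin{aligned}1&\le\Big|\sum_{j=0}^{J-1}x_j^{-s}\big(U(x_j)-U(x_{j+1})\big)\Big|\\ &\le\|\Pi_N\|_p\Big(2x_J^{-\sigma}+|s|\int_{x_J}^\infty x^{-\sigma-1}dx\Big)=\Big(2+\frac{|s|}\sigma\Big)x_J^{-\sigma}\,\|\Pi_N\|_p .\end{aligned}$$
The ratio $|s|/\sigma$ depends only on $R$. Hence
$$\|\Pi_N\|_p\ge\exp\big((1-3\eta+o(1))\,K\log(1/R)\big).$$
Let $\eta\to0$ and $R\downarrow R_p$. ∎

*Proof of Theorem 1.* Apply Theorem 3 with $\delta/2$ and $m_\theta=G(\theta)m$. By (8), $\|T_N[G,m]\|_p$ is within a factor $e^{\delta K/2}$ of
$$\|G1_{\mathcal R_N}\|_{M_p(Y)}\,\|m\|_{M_p}.$$
The first factor is at most $\|\Pi_N\|_p\|G\|_{M_p(Y)}$, and it equals $\|\Pi_N\|_p$ when $G=1$. Proposition 11 gives both assertions. ∎

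## 8. Two complements

**Large $p$.** Taking $t=2$ in (2) gives $(1+2R_p)^p\le4p+1$. Hence
$$c_p\ge\log(2p/\log p)-o(1).$$
The definition of $\tau_r$ gives $4r\tau_r\sim\log r$, so $b_r=\log(4r/\log r)+o(1)$. Theorems 1 and 2 imply $c_{2r}\le b_r$. Therefore $b_r-c_{2r}\to0$.

By Proposition 11 and interpolation with $L^2$, $c_p$ is nondecreasing for $p\ge2$. The asymptotic formula in (3) follows for all real $p\to\infty$.

**The width must depend on $p$.** Let $d=1$, $1<p<2$, $2<A<p'$, $\varepsilon=N^{-A}$ and $m=\phi(2\,\cdot/\varepsilon)$. Then $\|m\|_{M_p}\lesssim1$. The kernel of $T_N[1,m]$ is
$$\mathcal K(n)=\check m(n)\sum_{b\mid n,\ b\le N}b\sum_{j\le N/b}\mu(j),$$
where $\mu$ now denotes the Möbius function.

The divisor bound and the rapid decay of $\check\phi$ give $\sup_{n\ne0}|\mathcal K(n)|\le\varepsilon N^{1+o(1)}$. Plancherel's theorem gives $\sum_n|\mathcal K(n)|^2\asymp\varepsilon N^2$, while $|\mathcal K(0)|^2=O(\varepsilon^2N^4)$ is negligible. Therefore
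$$\varepsilon N^2\lesssim\|\mathcal K\|_{\ell^p}^p\big(\varepsilon N^{1+o(1)}\big)^{2-p},$$
and so
$$\|T_N[1,m]\|_p\ge\|\mathcal K\|_{\ell^p}\ge N^{1-A/p'-o(1)} .$$
This is a power loss. By duality, Theorem 1 requires $A\ge\max(p,p')$ for every $p\neq 2$. Likewise, the power $N^{2r}$ in the hypothesis of Theorem 2 cannot be lowered.

## References

[B] J. Bourgain, *Walsh subspaces of $L^p$-product spaces*, Séminaire d'Analyse Fonctionnelle 1979–1980, École Polytechnique.

[IW] A. D. Ionescu and S. Wainger, *$L^p$ boundedness of discrete singular Radon transforms*, J. Amer. Math. Soc. 19 (2006), 357–383.

[KMPWW] D. Kosz, M. Mirek, S. Peluse, R. Wan and J. Wright, *The multilinear circle method and a question of Bergelson*, arXiv:2411.09478.

[KMSZ] D. Kosz, M. Mirek, W. Słomian and J. Zhang, *Remarks on the Ionescu–Wainger multiplier theorem*, arXiv:2606.12663.

[Kw] S. Kwapień, *On Hoeffding decomposition in $L_p$*, Illinois J. Math. 54 (2010).

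[OD] R. O'Donnell, *Analysis of Boolean Functions*, Cambridge University Press, 2014.

[S] W. Słomian, *Sharp bounds in Ionescu–Wainger multiplier theorem for canonical fractions*, arXiv:2609.16426.

[T] T. Tao, *The Ionescu–Wainger multiplier theorem and the adeles*, arXiv:2008.05066.
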